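\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\setZ}{\mathbb Z}
\newcommand{\Hil}{\mathcal H}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\E}{E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{repeatedmaintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MainTheoremStatement}{%
For every rank ring \((R,\rk)\) and every factor sequence \(\mu\), the unit
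group of the completion \(Q\) is exotic and satisfies
\[
 \GL(Q)=\overline{\GL_\mu(R)}=\overline{\E_\mu(R)}.
\]
}

\title[Exoticness for Sylvester Rank Completions]
{An Elementary Proof of Exoticness for Unit Groups of Sylvester Rank Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 22A25; Secondary 16E50}
\keywords{Sylvester matrix rank function, rank completion, exotic group,
double coset, elementary matrix}

\begin{document}

\begin{abstract}
Let \(Q\) be the rank completion of a block-diagonal tower of matrix rings over
a unital ring with a Sylvester matrix rank function. Jiang proved that
\(\GL(Q)\) has no nontrivial strongly continuous unitary representation and
that it is the closure of the elementary subgroup. We give a short proof of
both statements, in the same generality. For the first, a single row operation
shows that \(2^m\) translates of a certain vector are pairwise orthogonal, and
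the Cauchy--Schwarz inequality does the rest. No spectral theory, Kazhdan
estimates or characters are used. The second follows from one identity between
block bidiagonal matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let \(D\) be a division ring, and let \(\mu=(n_k)_{k\geq1}\) be a \emph{factor
sequence}: its terms are positive integers, each divides the next, and they tend
to infinity. Repeating a matrix along the diagonal embeds \(\Mat_{n_k}(D)\) in
\(\Mat_{n_{k+1}}(D)\) isometrically for the normalized rank metrics. The
completed union \(\mathcal M_D\) is von Neumann's basic example of a
non-discrete continuous ring \cite{vonNeumann,Halperin}.

Following Herer and Christensen \cite{HererChristensen}, one calls a topological
group \emph{exotic} if it has no nontrivial strongly continuous unitary
representation. Carderi and Thom \cite{CarderiThom} showed that
\(\GL(\mathcal M_{\mathbb F_q})\) is exotic by estimating characters of finite
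special linear groups. Schneider and Thom \cite{SchneiderThom} extended this to
the unit groups of all non-discrete irreducible continuous rings, drawing in
characteristic zero on charmenability and character rigidity.

Jiang \cite{Jiang} replaced \(D\) by an arbitrary \emph{rank ring}, that is, a
unital ring \(R\) with a Sylvester matrix rank function. Denote the resulting
completion by \(Q\). The invertible matrices of sizes \(n_k\) give a subgroup
\(\GL_\mu(R)\) of \(\GL(Q)\), and the products of elementary matrices give a
subgroup \(\E_\mu(R)\). Our purpose is to give a simpler proof of the main
theorem of that paper \cite[Theorem~4.4]{Jiang}, which reads as follows, with
closures taken in \(Q\).

\begin{repeatedmaintheorem}
\MainTheoremStatement
\end{repeatedmaintheorem}

The proof in \cite{Jiang} first establishes a Kazhdan constant for
\((\Mat_r(\setZ),+)\) that is uniform in \(r\). This uses spectral measures on
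the dual torus, together with either the codistance criterion of Ershov and
Jaikin-Zapirain \cite{EJ} or a limit of averages \cite[Remark~3.4]{Jiang}. The
estimate is then transferred to elementary matrices through square-zero
perturbations of the identity. Density is obtained by multiplying \(r-1\)
approximate Whitehead blocks and adding up their errors.

We avoid the Kazhdan estimate and treat every invertible matrix directly.
Consider the two subgroups of \(\GL_r\) whose elements differ from the identity
only in the last \(m\) columns, respectively only in the last \(m\) rows. When
\(m/r\) is small, a given vector is close to a fixed vector of each. We show
that changing one diagonal entry moves the inner product of these two fixed
vectors by at most \(2\cdot2^{-m/2}\); see Proposition~\ref{prop:estimate}. For
\(m\approx\sqrt r\), this is so small that we can change almost all diagonal
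entries, one at a time. The only facts needed about Hilbert spaces are
Pythagoras' theorem, the Cauchy--Schwarz inequality, and the existence of a
unique shortest vector in a nonempty closed convex set.

For density, we write down the approximating matrix in one step, as the product
of a signed cyclic permutation and two unitriangular matrices. The error can be
read off from one line, and is smaller than that in \cite[Lemma~4.2]{Jiang}; see
Lemma~\ref{lem:shift}.

Several ideas come from earlier work. From \cite{Jiang} we keep the passage to
ever higher levels of the tower, the use of \(0\)--\(1\) vectors to work over any
ring, and the reduction of density to a finite-level lemma on approximate
inverses. Playing a row subgroup against a column subgroup is familiar from the
work of Shalom \cite{Shalom} and Mimura \cite{Mimura} on Property~(T), and
near-orthogonality of fixed spaces is central to \cite{EJ}. Studying the fixed
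vectors of a stabilizer through its double cosets is the method of Ismagilov and
Olshanski; see \cite{Neretin} for general linear groups.
Lemma~\ref{lem:shift} is a relative of Whitehead's lemma
\cite[Example~III.1.2.1]{Weibel} and of the unitriangular factorizations of
Dennis and Vaserstein \cite{DennisVaserstein}. No result of these papers is
assumed below. We do not revisit the additive and geometric results of
\cite{Jiang}.

Section~\ref{sec:setting} fixes the notation, Section~\ref{sec:estimate} proves
the orthogonality estimate, and Section~\ref{sec:main} completes the proof of the
theorem.

\section*{Acknowledgments}

\noindent\textbf{AI Use Statement.}
The arguments and the text of this note were produced by Claude, an AI system.

\section{Preliminaries}\label{sec:setting}

All rings are unital. We write \(1_n\) for the identity matrix, \(e_{ij}\) for
the matrix units and \(e_i\) for the standard columns. Integer matrices are
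regarded as matrices over any ring through the canonical map from \(\setZ\). For
\(N=(n_{ij})\in\Mat_r(\setZ)\) and \(X\in\Mat_n(R)\), let \(N\otimes X\) be the
block matrix \((n_{ij}X)\in\Mat_{nr}(R)\). Since integers are central,
\((N\otimes X)(N'\otimes X')=NN'\otimes XX'\).

The matrices \(1_n+ae_{ij}\), with \(a\in R\) and \(i\neq j\), generate the
subgroup \(\E_n(R)\) of \(\GL_n(R)\). It contains all upper and lower
unitriangular matrices, by row reduction, and the image of \(\SL_n(\setZ)\), by
the Euclidean algorithm.

\subsection{Sylvester matrix rank functions}

The following notion is due to Malcolmson \cite{Malcolmson}.

\begin{definition}
A \emph{Sylvester matrix rank function} on \(R\) assigns a real number
\(\rk(A)\geq0\) to each rectangular matrix \(A\) over \(R\), in such a way that,
whenever the sizes fit,
\begin{enumerate}[label=(SM\arabic*)]
\item \(\rk(0)=0\) and \(\rk(1_R)=1\);
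\item \(\rk(AB)\leq\min\{\rk(A),\rk(B)\}\);
\item \(\rk\diag(A,B)=\rk(A)+\rk(B)\);
\item \(\rk\left(\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right)
      \geq\rk(A)+\rk(B)\).
\end{enumerate}
\end{definition}

As \(A+B\) factors through \(\diag(A,B)\), the rank is subadditive. A matrix with
at most \(t\) nonzero rows, or at most \(t\) nonzero columns, factors through
\(1_t\) and so has rank at most \(t\). On \(\Mat_n(R)\) we put
\(\rk_n=\frac1n\rk\).

\subsection{Factor sequences and rank completions}

Fix a rank ring \((R,\rk)\) and a factor sequence \(\mu\). By (SM3), the maps
\(X\mapsto1_{n_\ell/n_k}\otimes X\) preserve normalized rank, so the direct limit
of the rings \(\Mat_{n_k}(R)\) carries a normalized rank \(\rk_\mu\). Let \(Q\)
be its Hausdorff completion for \(d(x,y)=\rk_\mu(x-y)\). The ring operations and
\(\rk_\mu\) extend continuously to \(Q\), where (SM2) still holds. The canonical
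unital homomorphisms \(\iota_k:\Mat_{n_k}(R)\to Q\), which need not be injective,
satisfy
\begin{equation}\label{eq:tower}
 \iota_\ell(1_{n_\ell/n_k}\otimes X)=\iota_k(X)\quad(\ell\geq k),
 \qquad d(\iota_k(X),\iota_k(Y))=\rk_{n_k}(X-Y),
\end{equation}
and their images form an increasing family with dense union. The unit group
\(\GL(Q)\) is a topological group for the metric \(d\), and we set
\[
 \E_\mu(R)=\bigcup_k\iota_k(\E_{n_k}(R))
 \ \subseteq\
 \GL_\mu(R)=\bigcup_k\iota_k(\GL_{n_k}(R))
 \ \subseteq\ \GL(Q).
\]

\subsection{Unitary representations}

Let \(\sigma\) be a unitary representation of a group \(G\) on a complex Hilbert
space \(\Hil\). For a subgroup \(H\leq G\), let \(\Hil^H\) be the space of
\(H\)-fixed vectors and \(P_H\) the orthogonal projection onto it. We recall a
standard inequality with its proof.

\begin{lemma}\label{lem:fixed}
For every \(\xi\in\Hil\), we have
\(\|P_H\xi-\xi\|\leq\sup_{h\in H}\|\sigma(h)\xi-\xi\|\).
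\end{lemma}

\begin{proof}
The closed convex hull of \(\sigma(H)\xi\) is \(H\)-invariant, so its unique
shortest vector lies in \(\Hil^H\). The distance from this vector to \(\xi\) is
at most the right-hand side, and \(P_H\xi\) is the point of \(\Hil^H\) nearest
to \(\xi\).
\end{proof}

\section{An orthogonality estimate for general linear groups}\label{sec:estimate}

In this section \(S\) is any unital ring, and no rank or topology is involved.
Let \(r=s+m\) with \(s,m\geq1\), and consider the subgroups
\[
 K=\{h\in\GL_r(S)\mid he_p=e_p\text{ for all }p\leq s\},\qquad
 L=\{h\in\GL_r(S)\mid e_p\tp h=e_p\tp\text{ for all }p\leq s\}.
\]
Thus an element of \(K\) differs from \(1_r\) only in the last \(m\) columns, and
an element of \(L\) only in the last \(m\) rows.

\begin{proposition}\label{prop:estimate}
Let \(u\) be a unit of \(S\), and let \(z=\diag(u,\ldots,u,1_m)\in\GL_r(S)\),
with \(s\) copies of \(u\). If \(\sigma\) is a unitary representation of
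\(\GL_r(S)\) on \(\Hil\), and \(\alpha\in\Hil^K\) and \(\beta\in\Hil^L\) have
norm at most \(1\), then
\[
 |\langle\sigma(z)\alpha-\alpha,\beta\rangle|\leq2s\cdot2^{-m/2}.
\]
\end{proposition}

\begin{proof}
For \(i\leq s\), let \(z_i\) be the identity matrix with its \(i\)-th diagonal
entry replaced by \(u\). Each \(z_i\) normalizes \(K\), so \(\sigma(z_i)\)
preserves \(\Hil^K\). Hence
\[
 \sigma(z)\alpha-\alpha=\sum_{i=1}^s\bigl(\sigma(z_i)\alpha_i-\alpha_i\bigr),
 \qquad\text{where }\ \alpha_i=\sigma(z_{i-1}\cdots z_1)\alpha\in\Hil^K.
\]
Fix \(i\) and put \(\eta=\sigma(z_i)\alpha_i-\alpha_i\). Then \(\eta\in\Hil^K\)
and \(\|\eta\|\leq2\), and it is enough to show that
\(|\langle\eta,\beta\rangle|\leq2\cdot2^{-m/2}\).

For \(v\in\setZ^m\), put
\[
 b_v=1_r+\sum_{t=1}^m v_te_{s+t,i}\in L,
\]
so that \(b_vb_w=b_{v+w}\). Suppose that \(v_j=\pm1\) for some \(j\), and let
\[
 a=1_r+v_j(u^{-1}-1)e_{i,s+j}\in K.
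\]
The matrices \(ab_v\) and \(z_i^{-1}b_v\) both fix \(e_p\) for \(p\leq s\),
\(p\neq i\). As \(v_j^2=1\), both send \(e_i\) to
\(e_iu^{-1}+\sum_tv_te_{s+t}\). They therefore have the same first \(s\)
columns, which means that
\[
 z_i^{-1}b_v\in ab_vK\subseteq Kb_vK.
\]
Since \(\eta\) and \(\alpha_i\) are fixed by \(K\), it follows that
\begin{equation}\label{eq:orthogonal}
 \langle\sigma(b_v)\eta,\eta\rangle
 =\langle\sigma(z_i^{-1}b_v)\eta,\alpha_i\rangle
  -\langle\sigma(b_v)\eta,\alpha_i\rangle=0.
\end{equation}

The difference of two distinct elements of \(\{0,1\}^m\) has an entry \(\pm1\).
By \eqref{eq:orthogonal}, the \(2^m\) vectors \(\sigma(b_v)\eta\) with
\(v\in\{0,1\}^m\) are thus pairwise orthogonal. Each has inner product
\(\langle\eta,\beta\rangle\) with \(\beta\), because \(\beta\) is fixed by
\(L\). Consequently,
\[
 2^m|\langle\eta,\beta\rangle|
 =\Bigl|\Bigl\langle\sum_{v\in\{0,1\}^m}\sigma(b_v)\eta,\beta\Bigr\rangle\Bigr|
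 \leq\Bigl\|\sum_{v\in\{0,1\}^m}\sigma(b_v)\eta\Bigr\|
 =2^{m/2}\|\eta\|\leq2\cdot2^{m/2}.\qedhere
\]
\end{proof}

\section{Exoticness and density of elementary matrices}\label{sec:main}

We now return to \(Q\) and apply the estimate with \(S=\Mat_{n_k}(R)\).

\begin{theorem}\label{thm:finite-level}
If \(\pi\) is a strongly continuous unitary representation of \(\GL(Q)\), then
\(\GL_\mu(R)\subseteq\ker\pi\).
\end{theorem}

\begin{proof}
Let \(n=n_k\), let \(u\) be a unit of \(S=\Mat_n(R)\), and let \(\xi\) be a unit
vector. Put \(g=\iota_k(u)\). For each \(\ell\) with \(r=n_\ell/n\geq2\), take
\(m=\lfloor\sqrt r\rfloor\) and \(s=r-m\). Let \(K,L,z\) be as in
Section~\ref{sec:estimate}, and let \(\sigma=\pi\circ\iota_\ell\), a
representation of \(\GL_r(S)=\GL_{n_\ell}(R)\). All these objects depend on
\(\ell\).

Viewed over \(R\), the matrices \(h-1\), for \(h\in K\cup L\), and
\(z-1_r\otimes u\) have at most \(mn\) nonzero columns or at most \(mn\) nonzero
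rows. So \eqref{eq:tower} gives
\[
 d(\iota_\ell(h),1_Q)\leq\frac mr\quad(h\in K\cup L),
 \qquad d(\iota_\ell(z),g)\leq\frac mr.
\]
As \(\ell\to\infty\), we have \(m/r\to0\). Strong continuity and
Lemma~\ref{lem:fixed} then yield
\[
 P_K\xi\to\xi,\qquad P_L\xi\to\xi,\qquad\sigma(z)\xi\to\pi(g)\xi.
\]
Since each \(\sigma(z)\) is unitary, also \(\sigma(z)P_K\xi\to\pi(g)\xi\). By
Proposition~\ref{prop:estimate},
\[
 |\langle\pi(g)\xi-\xi,\xi\rangle|
 =\lim_{\ell\to\infty}|\langle\sigma(z)P_K\xi-P_K\xi,P_L\xi\rangle|
 \leq\lim_{r\to\infty}2r\cdot2^{-\lfloor\sqrt r\rfloor/2}=0.
\]
Thus \(\langle\pi(g)\xi,\xi\rangle=1\), that is, \(\pi(g)\xi=\xi\).
\end{proof}

Density comes from the following observation. If \(XY=1\) and \(t\) is a central
variable, then
\[
 X(1+tY)=X+t=t(1+t^{-1}X).
\]
When \(t\) and \(t^{-1}\) are replaced by the upper and lower shift matrices, the
two parentheses become unitriangular, and the identity fails in only one block
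row.

\begin{lemma}\label{lem:shift}
Let \(X,Y\in\Mat_n(R)\) and \(r\geq2\). Then some \(U\in\E_{nr}(R)\) satisfies
\[
 \rk_{nr}(1_r\otimes X-U)\leq\rk_n(1_n-XY)+\frac1r.
\]
\end{lemma}

\begin{proof}
In \(\Mat_r(\setZ)\), let \(J=\sum_{i<r}e_{i,i+1}\) and
\(C=J+(-1)^{r-1}e_{r1}\). Then \(\det C=1\) and \(CJ\tp=1_r-e_{rr}\). Put
\[
 V=1_{nr}+J\otimes Y,\qquad
 W=(C\otimes1_n)(1_{nr}+J\tp\otimes X)=C\otimes1_n+(1_r-e_{rr})\otimes X.
\]
The matrices \(V\) and \(1_{nr}+J\tp\otimes X\) are unitriangular, and
\(C\otimes1_n\) comes from \(\SL_{nr}(\setZ)\). Hence \(U=WV^{-1}\) belongs to
\(\E_{nr}(R)\), and
\[
 1_r\otimes X-U
 =\Bigl(J\otimes(XY-1_n)+\bigl[e_{rr}\otimes X+(-1)^re_{r1}\otimes1_n\bigr]\Bigr)V^{-1},
\]
as one sees by subtracting \(W\) from
\((1_r\otimes X)V=1_r\otimes X+J\otimes XY\). The first summand factors through
\(1_r\otimes(1_n-XY)\), so its rank is at most \(r\rk(1_n-XY)\). The summand in
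square brackets has at most \(n\) nonzero rows. It remains to add these bounds
and divide by \(nr\).
\end{proof}

\begin{proposition}\label{prop:density}
The closure of \(\E_\mu(R)\) in \(Q\) is \(\GL(Q)\).
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:distance}
 \dist(x,\E_\mu(R))\leq\rk_\mu(1_Q-xy)\qquad(x,y\in Q).
\end{equation}
For \(x=\iota_k(X)\) and \(y=\iota_k(Y)\), this follows from \eqref{eq:tower} and
Lemma~\ref{lem:shift} on letting \(r=n_\ell/n_k\) tend to infinity. Such pairs
are dense in \(Q\times Q\), and both sides of \eqref{eq:distance} are continuous,
which proves the claim. Taking \(y=x^{-1}\) shows that every unit lies in
\(\overline{\E_\mu(R)}\).

Conversely, \(\GL(Q)\) is closed by the usual argument. If units \(g_j\) converge
to \(x\in Q\), then \(g_i^{-1}-g_j^{-1}=g_i^{-1}(g_j-g_i)g_j^{-1}\) and (SM2)
show that \((g_j^{-1})\) is a Cauchy sequence. Its limit is a two-sided inverse
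of \(x\).
\end{proof}

\begin{theorem}\label{thm:main}
\MainTheoremStatement
\end{theorem}

\begin{proof}
The equalities follow from Proposition~\ref{prop:density} and the inclusions
\(\E_\mu(R)\subseteq\GL_\mu(R)\subseteq\GL(Q)\). A strongly continuous unitary
representation of \(\GL(Q)\) has closed kernel, and by
Theorem~\ref{thm:finite-level} that kernel contains the dense subset
\(\GL_\mu(R)\). The representation is therefore trivial.
\end{proof}

\end{document}
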